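\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill{\tiny $\blacksquare$}}

\title{{\bf Esperet's Conjecture Fails for ($C_4$, diamond)-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A class of graphs is Pollyanna if all of its $\chi$-bounded subclasses are polynomially $\chi$-bounded. Chudnovsky, Cook, Davies and Oum asked whether the class of ($C_4$, diamond)-free graphs is Pollyanna. We show that it is not. For every $g$, and every function $f$ with $f(1)=1$ and $f(x)\ge 2x+2$ for $x\ge 2$, we construct a hereditary class of diamond-free graphs with no hole of length at most $g$ whose optimal $\chi$-binding function is $f$. This disproves Pollyanna's Conjecture and a conjecture of Nguyen, and replaces the cubic threshold in a theorem of Bria\'nski, Davies and Walczak by a linear one. We also determine all graphs $H$ for which every $\chi$-bounded class of $H$-free graphs is linearly $\chi$-bounded, answering a question of Nguyen and Oum. The proof combines a random hypergraph, whose density grows rapidly from one level to the next, with a colouring that treats stable classes and cliques with separate palettes.
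\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$, and {\em $(H_1,H_2)$-free} if it is both $H_1$-free and $H_2$-free. We write $P_t$, $C_t$ and $K_t$ for the $t$-vertex path, cycle and complete graph. The {\em diamond} is $K_4$ minus an edge. A {\em hole} is an induced cycle with four or more vertices, and an {\em antihole} is an induced subgraph whose complement is such a cycle. The chromatic number and the clique number of $G$ are $\chi(G)$ and $\omega(G)$.

Following Gy\'arf\'as \cite{Gy87}, a class $\mathcal G$ is {\em $\chi$-bounded} if there is a function $f$, called a {\em $\chi$-binding function}, with $\chi(H)\le f(\omega(H))$ for all induced subgraphs $H$ of members of $\mathcal G$. It is {\em polynomially} or {\em linearly} $\chi$-bounded if $f$ can be chosen polynomial or linear. A class is {\em hereditary} if it is closed under taking induced subgraphs. The {\em optimal $\chi$-binding function} of such a class is
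\[
f_{\mathcal G}(x)=\sup\{\chi(G): G\in\mathcal G,\ \omega(G)=x\},
\]
where the value $\infty$ is allowed.

Esperet \cite{Es17} conjectured that every $\chi$-bounded class is polynomially $\chi$-bounded. Building on work of Carbonero, Hompe, Moore and Spirkl \cite{CHMS23}, Bria\'nski, Davies and Walczak \cite{BDW24} disproved this. They showed that every $f$ with $f(1)=1$ and $f(x)\ge\binom{3x+1}{3}$ for $x\ge2$ is the optimal $\chi$-binding function of a hereditary class; see \cite{GIP24} for a related construction. Chudnovsky, Cook, Davies and Oum \cite{CCDO} then called a class {\em Pollyanna} if its intersection with each $\chi$-bounded class is polynomially $\chi$-bounded. They called a graph $H$ {\em Pollyanna-binding} if the $H$-free graphs form a Pollyanna class. They proved that the bull and the bowtie, among others, are Pollyanna-binding, and that every Pollyanna-binding graph belongs to a family that they named {\em willows}. The converse of the last statement is {\em Pollyanna's Conjecture} \cite[Conjecture 10.13]{CCDO}. All complete multipartite graphs are willows, and as a first test they posed the following question \cite[Problem 10.11]{CCDO}.

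\medskip
$\bullet$ Is the class of ($C_4$, diamond)-free graphs Pollyanna?
\medskip

The known results pointed to a positive answer, since excluding either graph tends to give linear bounds. Cameron, Huang and Merkel \cite{CHM21} proved that ($P_6$, diamond)-free graphs satisfy $\chi\le\omega+3$. This was sharpened to $\max\{6,\omega\}$ in \cite{GHJM23}, and Lan and Wang \cite{LW26} recently obtained $\omega+3$ for ($P_7$, diamond)-free graphs. For every tree $T$, the $(T,C_4)$-free graphs are linearly $\chi$-bounded \cite{NO26}. Chen and Xu \cite{CX24} proved that every $\chi$-bounded class of ($C_4$, bull)-free graphs is linearly $\chi$-bounded, and Wang and Wu \cite{WW26} did the same for wheel-free graphs. Nguyen \cite{Ng25} conjectured that this holds for all $C_4$-free graphs (see \cite[Conjecture 1.1]{NO26}). Nguyen and Oum \cite{NO26} proposed two generalisations of that conjecture. They also asked for which graphs $H$ every $\chi$-bounded class of $H$-free graphs is linearly $\chi$-bounded, and singled out the diamond as a case where even a polynomial bound was unknown.

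\subsection*{Our Contributions}

We answer the question above in the negative. For any $g$, we construct diamond-free graphs with no hole of length at most $g$, with prescribed clique number and chromatic number, in which every induced subgraph of smaller clique number satisfies $\chi\le2\omega+2$ (Theorem~\ref{thm:main}). It follows that every $f$ with $f(1)=1$ and $f(x)\ge2x+2$ for $x\ge2$ is the optimal $\chi$-binding function of a hereditary class of such graphs (Theorem~\ref{thm:any}). This disproves Pollyanna's Conjecture and the three conjectures just mentioned. It also shows that every block of a Pollyanna-binding graph is complete. We obtain three further results.

\begin{itemize}
\item Every $\chi$-bounded class of $H$-free graphs is linearly $\chi$-bounded if and only if $H$ is an induced subgraph of $P_4$ or of a complete graph with one pendant vertex (Theorem~\ref{thm:linear}). This settles the question of Nguyen and Oum.
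\item A connected graph with at most two blocks is Pollyanna-binding if and only if its blocks are complete (Theorem~\ref{thm:bowtie}).
\item Some hereditary class is Pollyanna but not strongly Pollyanna (Theorem~\ref{thm:strong}). The existence of a class with these two properties was asked in \cite{CCDO}; the example of Chen and Lan \cite{CL26} is not hereditary.
\end{itemize}

Our colourings resemble those of \cite{CHM21}. There the vertices are sorted by their neighbours in a fixed five-cycle. The part carrying the large cliques, which barely interact in a diamond-free graph, receives one palette. The stable classes receive a second palette, and colours are reused wherever possible. We build a graph in which every induced subgraph of smaller clique number can be split in a similar way. The construction has several roots. Random multipartite graphs with widely separated scales go back to Pyber, R\"odl and Szemer\'edi \cite{PRS95}. They were applied to colouring by Janzer, Steiner and Sudakov \cite{JSS24}, and in the solution by Kohlmeyer and Kruer of the Erd\H{o}s--Hajnal problem on subgraphs of large girth (see \cite{NW26}). A random graph on stable sets of equal size also underlies the disproof of the El-Zahar--Erd\H{o}s conjecture by Liu and Meng \cite{LM26}. Our construction is a hypergraph relative of these, with short cycles deleted as in \cite{Er59}.

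Section~\ref{sec:pre} collects notation and known results. We build our graphs in Section~\ref{sec:structure} and colour their induced subgraphs in Section~\ref{sec:main}. Section~\ref{sec:pollyanna} contains the results on Pollyanna classes, and Section~\ref{sec:conclude} lists some open problems.

\section{Preliminaries}\label{sec:pre}

Let $[N]=\{1,\ldots,N\}$. We write $G[X]$ for the subgraph induced by $X$ and $\overline G$ for the complement of $G$. A vertex is {\em complete} to a set if it is adjacent to all of its members. A {\em non-neighbour} of $v$ is a vertex other than $v$ that is not adjacent to $v$. Whenever we choose a $\chi$-binding function for a given class, we take it to be integer-valued and non-decreasing, with $f(x)\ge x$.

A {\em cycle of length $\ell\ge2$} in a hypergraph consists of distinct vertices $v_1,\ldots,v_\ell$ and distinct hyperedges $e_1,\ldots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $\ell$. Equivalently, it is a cycle of length $2\ell$ in the vertex--hyperedge incidence graph.

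We use Chernoff's bound in the form $\mathbb P(Z\le \mathbb EZ/2)\le\exp(-\mathbb EZ/8)$ for a binomial variable $Z$. The next three results are needed only in Section~\ref{sec:pollyanna}.

\begin{theorem}[\cite{Er59}]\label{thm:erdos}
For all positive integers $g$ and $k$, there is a graph $F$ with no cycle of length at most $g$ in which every stable set has fewer than $|V(F)|/k$ vertices.
\end{theorem}

\begin{theorem}[\cite{Se74}]\label{thm:P4}
Every $P_4$-free graph $G$ satisfies $\chi(G)=\omega(G)$.
\end{theorem}

A {\em block graph} is a graph in which every block is complete.

\begin{theorem}[see \cite{BM86}]\label{thm:block}
A graph is a block graph if and only if it is diamond-free and has no hole.
\end{theorem}

\section{Structure of Layered Graphs}\label{sec:structure}

Fix integers $g\ge4$ and $N\ge p\ge2$. A {\em pattern} is a graph $F$ with $V(F)\subseteq[N]$ and $2\le|V(F)|\le p$. Its {\em level} is the least element of $V(F)$. Fix a set $\mathcal P$ of patterns that includes all complete ones, and let $m=|\mathcal P|$. (The main theorem uses only complete patterns.) Let $\eps_1=1/N$, and for $t=1,\ldots,N$ define in turn
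\[
d_t=8N\eps_t^{-p},\quad \mu_t=md_t,\quad D_t=2N^2\mu_t^2,\quad
\delta_t=(90N^2)^{-7}\mu_t^{-8},\quad \eps_{t+1}=\frac{\delta_t}{50N^2D_t^2}.
\]
Since $\eps_{t+1}<\delta_t<1/\mu_t<\eps_t$, the numbers $\eps_t,\delta_t$ decrease with $t$, while $d_t,\mu_t,D_t$ increase.

Let $V$ be the union of disjoint sets $V_1,\ldots,V_N$, each of size $n$. A {\em candidate of type $F\in\mathcal P$} is a set consisting of one vertex from $V_i$ for each $i\in V(F)$. Its level is the level of $F$. Candidates of different types are regarded as distinct, even if they have the same vertices. We shall select some candidates as hyperedges. For $Y\subseteq V$, we then put
\[
w_t(Y)=\sum_{e}\max\{|e\cap Y|-1,\,0\},
\]
where the sum is over the hyperedges of level at most $t$. We write $w$ for $w_N$.

\begin{lemma}\label{lem:random}
If $n$ is large enough, the hyperedges can be selected so that the following hold for all $t\in[N]$.
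\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{p:girth} The hypergraph has no cycle of length at most $g$.
\item\label{p:dense} If $F\in\mathcal P$ has level $t$, and $X\subseteq V$ satisfies $|X\cap V_i|\ge\eps_tn$ for all $i\in V(F)$, then $X$ contains a hyperedge of type $F$.
\item\label{p:degree} Each vertex lies in at most $D_t$ hyperedges of level at most $t$.
\item\label{p:sparse} If $Y\subseteq V$ and $|Y|\le\delta_tn$, then $w_t(Y)\le\frac87|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select the candidates independently, a candidate $e$ of level $t$ with probability $q_e=d_tn^{1-|e|}$. A non-empty set $J\subseteq V$ lies in at most $n^{|V(F)|-|J|}$ candidates of type $F$. Hence
\begin{equation}
\sum_{e\supseteq J,\ \text{level of }e\,\le\, t}q_e\ \le\ \mu_tn^{1-|J|}. \tag{$*$}\label{eq:count}
\end{equation}
We make four estimates.

\medskip
\noindent{\em Large sets.} Let $F$ and $X$ be as in \ref{p:dense}. The number of selected candidates of type $F$ inside $X$ is binomial with mean at least $\eps_t^pd_tn=8Nn$. It is at most $4Nn$ with probability at most $\exp(-Nn)$. There are at most $m2^{Nn}$ pairs $(F,X)$. So with probability $1-o(1)$ as $n\to\infty$, every such pair has more than $4Nn$ selected candidates.

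\medskip
\noindent{\em Small sets.} Fix $t$ and a set $Y$ of size $y$, where $1\le y\le\delta_tn$. Let $\lambda=n/(\mu_ty)\ge1$. By independence and \eqref{eq:count},
\[
\mathbb E\,\lambda^{w_t(Y)}
\le\exp\Bigl(\sum_{j\ge2}\binom yj\mu_tn^{1-j}\lambda^{j-1}\Bigr)
\le\exp\Bigl(\sum_{j\ge2}\frac{y\,\mu_t^{2-j}}{j!}\Bigr)\le3^y.
\]
By Markov's inequality, $w_t(Y)>8y/7$ with probability at most $3^y(\mu_ty/n)^{8y/7}$. There are at most $(3Nn/y)^y$ sets of size $y$. So the probability that one of them violates \ref{p:sparse} is at most
\[
\bigl(9N\mu_t^{8/7}(y/n)^{1/7}\bigr)^y\le(10N)^{-y}.
\]
Summing over $y$ and $t$, we find that \ref{p:sparse} fails with probability at most $1/9$.

\medskip
\noindent{\em Degrees.} Let $Z_{v,t}$ be the number of selected candidates of level exactly $t$ that contain $v$. If $Z_{v,t}>D_t/N$, mark all of them. By \eqref{eq:count}, we have $\mathbb EZ_{v,t}^2\le\mu_t^2+\mu_t\le2\mu_t^2$. The expected number of marked candidates is therefore at most
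\[
\sum_{t\in[N]}\sum_{v\in V}\frac{\mathbb EZ_{v,t}^2}{D_t/N}\le Nn.
\]
With probability at least $1/2$, at most $2Nn$ candidates are marked.

\medskip
\noindent{\em Short cycles.} By independence and \eqref{eq:count}, the expected number of cycles of length $\ell$ is at most $(Nn)^\ell(\mu_N/n)^\ell$, which does not depend on $n$. So with probability $1-o(1)$ there are at most $Nn$ cycles of length at most $g$.

\medskip
For large $n$, some selection has all four good outcomes. Discard the marked candidates and one candidate from each cycle of length at most $g$. Then \ref{p:girth} holds, and \ref{p:sparse} is preserved. At most $3Nn$ candidates were discarded, so \ref{p:dense} holds. Finally, each vertex now lies in at most $D_s/N$ hyperedges of level $s$ for each $s$, which gives \ref{p:degree}.
\end{proof}

Fix such a hypergraph. Define a graph $G$ on $V$ by joining $u\in V_i$ to $v\in V_j$ if they lie in a common hyperedge whose type has the edge $ij$. We call $G$ a {\em layered graph} with parameters $(g,p,N,\mathcal P)$. It has the following further properties.

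\begin{enumerate}[label=(\arabic*),start=5]

\item\label{p:induced} Each $V_i$ is stable, and each hyperedge induces a copy of its type.

No hyperedge has two vertices in $V_i$, and by \ref{p:girth} no two hyperedges share two vertices. \done

\item\label{p:local} Every cycle of $G$ of length at most $g$ lies within one hyperedge. So does every clique with at least two vertices.

Let $v_1,\ldots,v_\ell$ be such a cycle, and let $e_i$ be the hyperedge containing $v_i$ and $v_{i+1}$. If the $e_i$ are not all equal, we may assume that $e_\ell\ne e_1$. In the incidence graph, the walk $e_1,v_2,e_2,\ldots,v_\ell,e_\ell$ contains a path from $e_1$ to $e_\ell$ that avoids $v_1$. Adding $v_1$ gives a cycle of length at most $2\ell$, contrary to \ref{p:girth}. In particular, every triangle through an edge $uv$ lies in the unique hyperedge containing $u$ and $v$. This proves the statement about cliques. \done

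\item\label{p:chi} We have $\omega(G)=p$ and $\chi(G)=N$.

By \ref{p:dense}, some hyperedge has type $K_p$, so $\omega(G)=p$ by \ref{p:local}. By \ref{p:induced}, $\chi(G)\le N$. In a colouring with fewer than $N$ colours, each $V_i$ has a colour that appears on at least $\eps_1n$ of its vertices. Two sets $V_i$ and $V_j$ have the same such colour. Applying \ref{p:dense} to the complete pattern on $\{i,j\}$ gives a monochromatic edge. \done

\item\label{p:thin} Let $S\subseteq V$ satisfy $|S\cap V_j|\le ND_j\eps_{j+1}n$ for all $j\in[N]$. Then $w(Y)<\frac76|Y|$ for every non-empty $Y\subseteq S$.

Let $t$ be the largest index in $[N]$ with $|Y|\le\delta_tn$, and let $t=0$ if there is none. By \ref{p:sparse}, the hyperedges of level at most $t$ contribute at most $\frac87|Y|$ to $w(Y)$. So we may assume that $t<N$, and then $|Y|>\delta_{t+1}n$. Every hyperedge of level greater than $t$ lies in $V_{t+1}\cup\cdots\cup V_N$. A hyperedge that meets $V_j$ has level at most $j$, so by \ref{p:degree} each vertex of $V_j$ lies in at most $D_j$ hyperedges. Thus the hyperedges of level greater than $t$ contribute at most
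\[
\sum_{j>t}D_j|S\cap V_j|\le\sum_{j>t}ND_j^2\eps_{j+1}n=\sum_{j>t}\frac{\delta_jn}{50N}\le\frac{\delta_{t+1}n}{50}<\frac{|Y|}{50}.
\]
The property follows since $\frac87+\frac1{50}<\frac76$. \done
\end{enumerate}

\section{The Linear $\chi$-Bound}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
For all integers $g\ge4$ and $N\ge p\ge2$, there is a diamond-free graph $G$ with no hole of length at most $g$ such that $\omega(G)=p$, $\chi(G)=N$, and
\[
\chi(H)\le2\omega(H)+2
\]
for every induced subgraph $H$ of $G$ with $\omega(H)<p$.
\end{theorem}

\begin{proof}
Let $G$ be a layered graph with parameters $(g,p,N,\mathcal P)$, where $\mathcal P$ is the set of complete patterns. By \ref{p:chi}, we have $\omega(G)=p$ and $\chi(G)=N$. A diamond, or a hole of length at most $g$, has a spanning cycle of length at most $g$. By \ref{p:local} it would lie within a hyperedge, which is impossible because hyperedges are cliques.

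Let $H$ be an induced subgraph with $\omega(H)=r<p$. The bound is trivial if $r\le1$. Otherwise it follows from Theorem~\ref{thm:colour} below with $c=r$, since $H$ is $K_{r+1}$-free and has at most $r$ vertices in each hyperedge.
\end{proof}

\begin{theorem}\label{thm:colour}
Let $G$ be a layered graph with parameters $(g,p,N,\mathcal P)$, let $X\subseteq V(G)$, and let $r\ge1$ and $c\ge2$ be integers. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{h:free} each $(r+1)$-element subset of $[N]$ is the vertex set of some $F\in\mathcal P$ such that $G[X]$ is $F$-free, and
\item\label{h:edge} $\chi(G[X\cap e])\le c$ for every hyperedge $e$.
\end{enumerate}
Then $\chi(G[X])\le r+c+2$.
\end{theorem}

We first show that sets as sparse as those in \ref{p:thin} need at most one colour more than a single hyperedge.

\begin{lemma}\label{lem:sparse}
Let $G$ be a layered graph, $S\subseteq V(G)$ and $c\ge2$. Suppose that $w(Y)<\frac76|Y|$ for every non-empty $Y\subseteq S$, and that $\chi(G[S\cap e])\le c$ for every hyperedge $e$. Then $\chi(G[S])\le c+1$.
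\end{lemma}

\begin{proof}
Suppose not, and let $Y\subseteq S$ be minimal such that $G[Y]$ is not $(c+1)$-colourable. Every vertex of $Y$ has at least $c+1\ge3$ neighbours in $Y$. Call a hyperedge {\em active} if it has at least two vertices in $Y$. Let $Y'$ be the set of vertices of $Y$ that lie in at least two active hyperedges.

We show that an active hyperedge $e$ that meets $Y\setminus Y'$ has at least three vertices in $Y'$. Suppose that $|e\cap Y'|\le2$, and let $P=e\cap(Y\setminus Y')$. By minimality, $G[Y\setminus P]$ has a $(c+1)$-colouring $\phi$. Take a colouring $\psi$ of $G[e\cap Y]$ with colours $1,\ldots,c$. If $e\cap Y'$ consists of two vertices $u$ and $v$, modify $\psi$ as follows. If $\phi(u)\ne\phi(v)$, give $u$ colour $c+1$. If $\phi(u)=\phi(v)$, then $u$ and $v$ are non-adjacent, and we give both colour $c+1$. In all cases we can now permute the $c+1$ colours so that $\psi$ agrees with $\phi$ on $e\cap Y'$. All neighbours in $Y$ of vertices of $P$ lie in $e$. So $\phi$ and $\psi$ combine into a $(c+1)$-colouring of $G[Y]$, a contradiction.

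It follows that every active hyperedge $e$ satisfies $|e\cap Y'|\ge2$, and that $|e\cap Y'|\ge3$ whenever $|e\cap Y|\ge3$. In particular $Y'\ne\emptyset$, and
\[
w(Y')=\sum_{v\in Y'}\ \sum_{\text{active }e\ni v}\Bigl(1-\frac1{|e\cap Y'|}\Bigr).
\]
If $v$ lies in three or more active hyperedges, its inner sum is at least $\frac32$. If it lies in exactly two, then one of them has at least three vertices in $Y$, because $v$ has at least three neighbours in $Y$. Its inner sum is then at least $\frac12+\frac23=\frac76$. Hence $w(Y')\ge\frac76|Y'|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
We sort the vertices of $X$ by where their neighbours lie. This splits $X$ into a union $R$ of stable classes, each of which will receive a single colour, and a sparse set $S$. Write $X_i=X\cap V_i$. For $j\in[N]$, define
\begin{align*}
I_j&=\{i: j<i\le N,\ |X_i|\ge\eps_{j+1}n\},\\
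T_j&=\textstyle\bigcup\{X_i: j<i\le N,\ i\notin I_j\},\\
S_j&=\{v\in X_j: v\text{ has a neighbour in }T_j\},\\
R_j&=X_j\setminus S_j.
\end{align*}
Let $R=\bigcup_jR_j$ and $S=\bigcup_jS_j$.

\begin{claim}\label{clm:few}
For each $j\in[N]$, we have $|I_j|\le r$.
\end{claim}

\begin{proof}
Otherwise \ref{h:free} gives a pattern $F\in\mathcal P$ with $V(F)\subseteq I_j$ such that $G[X]$ is $F$-free. The level $t$ of $F$ is at least $j+1$, so $|X_i|\ge\eps_tn$ for all $i\in V(F)$. By \ref{p:dense} and \ref{p:induced}, the graph $G[X]$ has an induced copy of $F$, a contradiction.
\end{proof}

\begin{claim}\label{clm:R}
The graph $G[R]$ is $(r+1)$-colourable.
\end{claim}

\begin{proof}
For $j=N,N-1,\ldots,1$ in turn, give all of $R_j$ one colour that has not been assigned to any $R_i$ with $i\in I_j$. By Claim~\ref{clm:few}, this can be done with $r+1$ colours. Each $R_j$ is stable. If $i>j$ and $i\notin I_j$, then $R_i\subseteq T_j$, so there is no edge between $R_j$ and $R_i$. The colouring is therefore proper.
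\end{proof}

\begin{claim}\label{clm:S}
The graph $G[S]$ is $(c+1)$-colourable.
\end{claim}

\begin{proof}
By definition, $|T_j|\le N\eps_{j+1}n$. A hyperedge that meets $V_j$ has level at most $j$ and has only one vertex in $V_j$. So by \ref{p:degree}, every vertex of $G$ has at most $D_j$ neighbours in $V_j$. Hence $|S_j|\le ND_j\eps_{j+1}n$ for all $j$. The claim now follows from \ref{p:thin}, \ref{h:edge} and Lemma~\ref{lem:sparse}.
\end{proof}

Colour $R$ with colours $1,\ldots,r+1$ by Claim~\ref{clm:R}, and $S$ with colours $r+2,\ldots,r+c+2$ by Claim~\ref{clm:S}. This gives the required colouring of $G[X]$.
\end{proof}

\section{Pollyanna Classes}\label{sec:pollyanna}

We pass from single graphs to classes as in \cite{BDW24}.

\begin{theorem}\label{thm:any}
Let $g\ge4$, and let $f:\mathbb N\to\mathbb N\cup\{\infty\}$ satisfy $f(1)=1$ and $f(x)\ge2x+2$ for all $x\ge2$. Then $f$ is the optimal $\chi$-binding function of a hereditary class of diamond-free graphs with no hole of length at most $g$.
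\end{theorem}

\begin{proof}
Let $G_{p,N}$ be the graph from Theorem~\ref{thm:main}. Let $\mathcal G$ consist of the induced subgraphs of all $G_{p,N}$ with $2\le p\le N\le f(p)$. Clearly $f_{\mathcal G}(1)=1$. For $x\ge2$, the graphs $G_{x,N}$ show that $f_{\mathcal G}(x)\ge f(x)$. Conversely, a graph $H\in\mathcal G$ with $\omega(H)=x$ is an induced subgraph of one of the chosen $G_{p,N}$ with $p\ge x$. If $p=x$, then $\chi(H)\le N\le f(x)$. If $p>x$, then $\chi(H)\le2x+2\le f(x)$.
\end{proof}

\begin{corollary}\label{cor:block}
For every $g\ge 4$, the class of diamond-free graphs with no hole of length at most $g$ is not Pollyanna. Consequently, every Pollyanna-binding graph is a block graph.
\end{corollary}

\begin{proof}
With $f(x)=2^{x+1}$ for $x\ge2$, Theorem~\ref{thm:any} gives a $\chi$-bounded subclass that is not polynomially $\chi$-bounded. If $H$ is not a block graph and $g\ge|V(H)|$, then all members of this subclass are $H$-free by Theorem~\ref{thm:block}.
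\end{proof}

The case $g=4$ answers \cite[Problem 10.11]{CCDO}. It disproves Pollyanna's Conjecture, since $C_4$ and the diamond are willows. It also disproves Conjectures 1.1--1.3 of \cite{NO26}, each of which contains Nguyen's conjecture on $C_4$-free graphs. An antihole with at least five vertices is $C_5$ or has an induced $C_4$. So the case $g=5$ shows that the graphs without such antiholes do not form a Pollyanna class, which answers \cite[Problem 10.10]{CCDO}.

We turn to linear bounds. Let $K_t^+$ be obtained from $K_t$ by adding a vertex with exactly one neighbour. This graph is Pollyanna-binding by \cite{CCDO}.

\begin{theorem}\label{thm:linear}
For a graph $H$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $\chi$-bounded class of $H$-free graphs is linearly $\chi$-bounded.
\item $H$ is an induced subgraph of $P_4$, or of $K_t^+$ for some $t$.
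\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By Corollary~\ref{cor:block}, $H$ is ($C_4$, diamond)-free. Also $\overline H$ is a forest, as shown in \cite[Proposition 5.1]{NO26}; we include an argument. Take $F$ from Theorem~\ref{thm:erdos} with $g\ge\max\{3,|V(H)|\}$. If $\overline H$ has a cycle, then $\overline F$ is $H$-free. Moreover $\chi(\overline F)\ge|V(F)|/2>\frac k2\,\omega(\overline F)$, where $k$ is arbitrary. The graphs $\overline F$ have no stable set of size three, so they form a $\chi$-bounded class by Ramsey's theorem. This contradicts (a).

Since $H$ is $C_4$-free, the forest $\overline H$ has at most one component with an edge, and that component has diameter at most three. If there is no such component, then $H$ is complete. Since $H$ is diamond-free, the ends of an edge of $\overline H$ cannot have two non-adjacent common non-neighbours in $\overline H$. So if the component is a star, then $\overline H$ has at most one isolated vertex, and $H$ is an induced subgraph of some $K_t^+$. If the component has diameter three, then applying the same observation to a pendant edge at each of its two centres gives $\overline H=P_4$, and so $H=P_4$. This proves (b).

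Now assume (b). By Theorem~\ref{thm:P4}, it is enough to consider $H=K_t^+$ with $t\ge3$. Let $G$ be a connected induced subgraph of a member of a class of $H$-free graphs with $\chi$-binding function $f$. We show that $\chi(G)\le f(t^2)\,\omega(G)$. We may assume that $\omega(G)>t^2$. Let $K$ be a maximum clique.

A vertex $v\notin K$ with a neighbour in $K$ has at most $t-2$ non-neighbours in $K$, since $G$ is $K_t^+$-free. So $v$ lies in a $K_t$ with $t-1$ vertices of $K$, and therefore every neighbour of $v$ has a neighbour in $K$. As $G$ is connected, every vertex has at most $t-2$ non-neighbours in $K$.

For $x\in K$, let $A_x$ be the set of non-neighbours of $x$. Suppose that $A_x$ contains a clique $Q$ of size $t-1$. Since $|K|>(t-1)(t-2)$, some $z\in K$ is complete to $Q$, and then $Q\cup\{z,x\}$ induces $K_t^+$. Hence $A_x\cup\{x\}$ has clique number at most $t-2$. These $\omega(G)$ sets cover $V(G)$ because $K$ is maximum. Thus $\chi(G)\le f(t-2)\,\omega(G)$.
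\end{proof}

For graphs with two blocks, the condition in Corollary~\ref{cor:block} is also sufficient. Two triangles sharing a vertex were treated in \cite{CCDO}, where the case of larger cliques is left open. A linear bound is known when $C_4$ is excluded as well, by work of Liu, Sun, Wang and Wu (see \cite{WW26}).

\begin{theorem}\label{thm:bowtie}
A connected graph with at most two blocks is Pollyanna-binding if and only if it is a block graph.
\end{theorem}

\begin{proof}
Let $B_s$ consist of two copies of $K_{s+1}$ that share one vertex, with no further edges. By Corollary~\ref{cor:block}, it suffices to show that $B_s$ is Pollyanna-binding for each $s\ge2$. Put $L=8s^2$ and $M=L\binom Ls$. We prove the following statement by induction on $|V(G)|$: if $G$ is $B_s$-free and $\omega(G)\le h$, then $V(G)$ can be partitioned into at most $(h+1)^{s+1}$ sets that induce $K_M$-free graphs. In a class with $\chi$-binding function $f$, this gives $\chi\le f(M)(\omega+1)^{s+1}$.

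Let $K$ be a maximum clique and $k=|K|$. We may assume that $k\ge M$. We note that among any $L$ subsets of $K$ of size at least $k/(4s)$, some $s$ have $s$ common elements. Indeed, their sizes sum to at least $2sk$, so at least $sk/L\ge s\binom Ls$ elements lie in $s$ or more of them.

Let $a(v)$ be the number of non-neighbours of $v$ in $K$, and let $C=\{v:a(v)<k/(4s)\}$. Then $K\subseteq C$. We claim that a clique $Q$ containing a vertex $y\in C$ has fewer than $2L$ vertices outside $C$. If not, one of two cases occurs.

$\bullet$ There are $L$ vertices $v\in Q$ with $a(v)\ge k/(2s)$. Each has at least $k/(4s)$ non-neighbours among the neighbours of $y$ in $K$. So $s$ of them have $s$ common non-neighbours there, and together with $y$ these $2s$ vertices induce $B_s$.

$\bullet$ There are $L$ vertices $v\in Q$ with $k/(4s)\le a(v)<k/(2s)$. Some $s$ of them have $s$ common non-neighbours in $K$. They have fewer than $k/2$ non-neighbours in $K$ altogether, so they also have a common neighbour in $K$. Again we obtain $B_s$.

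Next we cover $C$ by sets that induce $K_s$-free graphs. Take each vertex of $K$ as a singleton. For each $Z\subseteq K$ with $1\le|Z|<s$, take the vertices whose set of non-neighbours in $K$ is $Z$; these have clique number at most $|Z|$, as $K$ is maximum. For each $Z\subseteq K$ with $|Z|=s$ and each $x\in K\setminus Z$, take the neighbours of $x$ that have no neighbour in $Z$; these contain no $K_s$, as $G$ is $B_s$-free. This gives a partition of $C$ into at most $(h+1)^{s+1}$ such sets.

Partition $V(G)\setminus C$ by induction, and merge the two partitions class by class. A clique in a merged class has fewer than $M$ vertices if it avoids $C$, and fewer than $s+2L\le M$ vertices if it meets $C$.
\end{proof}

Finally, we use patterns that are not complete. Following \cite{CCDO}, a hereditary class is {\em $k$-good} if its members with clique number at most $k$ have bounded chromatic number. A class is {\em strongly Pollyanna} if, for some $k$, its intersection with every $k$-good class is polynomially $\chi$-bounded.

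\begin{theorem}\label{thm:strong}
There is a hereditary class $\mathcal C$ of diamond-free graphs that is not strongly Pollyanna, although every $\chi$-bounded subclass of $\mathcal C$ has a $\chi$-binding function of the form $x+b$ with $b$ constant. In particular, $\mathcal C$ is Pollyanna.
\end{theorem}

\begin{proof}
For $N\ge p\ge2$, let $G'_{p,N}$ be a layered graph with parameters $(4,p,N,\mathcal P)$, where $\mathcal P$ consists of all patterns that are complete or triangle-free. It is diamond-free by \ref{p:induced} and \ref{p:local}. Let $\mathcal C_p$ consist of the induced subgraphs of all $G'_{p,N}$ with $N\ge p$, and let $\mathcal C=\bigcup_{p\ge2}\mathcal C_p$.

By \ref{p:chi}, the class $\mathcal C_p$ is not $\chi$-bounded. By Theorem~\ref{thm:colour} with $r=p-1$ and $c=p$, it is $(p-1)$-good. Since $p$ is arbitrary, $\mathcal C$ is not strongly Pollyanna.

Now let $f$ be a $\chi$-binding function for a subclass of $\mathcal C$. By Theorem~\ref{thm:erdos}, there is a triangle-free graph $T$ with $\chi(T)>f(2)$. Let $s=|V(T)|$. Let $H=G'_{p,N}[X]$ be an induced subgraph of a member of the subclass. Then $H$ is $T$-free. If $p<s$, then $\chi(H)\le f(s)$. If $p\ge s$, then each $s$-element subset of $[N]$ carries a pattern in $\mathcal P$ isomorphic to $T$. Each hyperedge meets $X$ in a set that is a clique or induces a triangle-free graph. So Theorem~\ref{thm:colour} applies with $r=s-1$ and $c=\max\{\omega(H),f(2)\}$. In both cases, $\chi(H)\le\omega(H)+f(s)+s+1$.
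\end{proof}

\section{Conclusion}\label{sec:conclude}

We have shown that excluding the diamond and all short holes does not limit how fast an optimal $\chi$-binding function can grow. The threshold $2x+2$ in Theorem~\ref{thm:any} is within a constant factor of the trivial lower bound $x$, but we do not know whether it is best possible. Can it be replaced by $x+b$ for some constant $b$? It also remains to decide which block graphs are Pollyanna-binding. Two natural next cases are two cliques joined by one edge, and three or more cliques sharing one vertex.

\end{document}
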